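# Global BCS Minima of Real-Space Pairing Models for the Doped Cuprates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Real-space theories of the cuprates pair holes through a nearest-neighbor attraction $V$. Their stability under doping has been tested by solving the uniform gap equation for selected dispersions. Here we treat all pair fields, including inhomogeneous and triplet ones, for an arbitrary spectral function with square symmetry, at any coupling and temperature. The BCS free energy is bounded below by a convex function of three variables, and explicit states attain the bound outside one explicitly described sector. This solves the minimization at every doping for antiferromagnetic hole bands, and for the tight-binding band with $V\le t$. At optimal doping the transition is proved to be to $d_{x^2-y^2}$ order for a family of spectra joining these two bands. For the tight-binding band with $V\le t$, this state is the global minimum at all lower temperatures, and doping cannot convert it directly to extended $s$-wave. Phases of type $d+ip$, $p$ and $s+ip$ must intervene.

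PACS numbers: 74.20.-z, 74.20.Fg, 74.20.Rp

---

A hole moving in an antiferromagnetic (AF) background has a narrow band that is nearly flat around $(\pi,0)$. Together with a nearest-neighbor (NN) attraction, this produces $d_{x^2-y^2}$ superconductivity with a high critical temperature $T_c$ [1]. Nazarenko, Haas, Riera, Moreo and Dagotto [2] asked whether this survives the changes that doping makes in the quasiparticle (q.p.) band. They solved the BCS gap equation numerically for an AF band, a tight-binding band, and truncated q.p. weights. They found robust $d$-wave order and proposed a crossover to extended $s$-wave order on overdoping. A strong NN attraction has since been inferred from photoemission on cuprate chains [3].

Numerical work shows that this interaction has further competitors. These include $p$-wave states [4], mixed states such as $d+ip_x$ and $s+d+ip$ [5], and pair density waves [6]. Rigorous results on the global minimum are more limited. Its translation invariance is known for potentials with nonpositive Fourier transform [7], and for radial continuum potentials in an interval below $T_c$ [8]. The NN potential is in neither class. Jensen's inequality has been used to compare uniform states within one symmetry channel [9].

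Three questions remain. (i) Can the true BCS minimum be found without assuming a form for the doped spectrum or for the order parameter? (ii) Is it $d$-wave at optimal doping? (iii) Does overdoping take it directly to $s$-wave? We address them analytically. As in Ref. [2], we work within the BCS formalism with a given normal-state spectrum, so $T_c$ is the mean-field temperature.

Consider spin-1/2 q.p.'s on an $L\times L$ torus, with $L\ge6$ even, at temperature $T>0$. They interact through $-V\sum_{\langle ij\rangle}n_in_j$ with $V>0$. Their propagator at $\omega_n=(2n+1)\pi T$ is

$$G_n(\mathbf k)=\int d\omega\,\frac{A(\mathbf k,\omega)}{i\omega_n-\omega}.$$

We assume only that $A\ge0$ is spin independent, has the point symmetry of the square, has weight at most one at each $\mathbf k$, and is nonzero at more than $4L$ momenta. Broad peaks, shadow bands and incoherent weight are allowed.

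A pair field is any complex antisymmetric matrix $\Delta_{i\sigma,j\sigma'}$ supported on NN bonds. Its BCS free energy per site, relative to the normal state, is

$$\mathcal F[\Delta]=\frac{\mathrm{Tr}\,\Delta\Delta^\dagger}{2L^2V}-\frac{T}{2L^2}\sum_n\ln|\det M_n|,\qquad M_n=\begin{pmatrix}1&-G_n\Delta\\ G_n^\dagger\Delta^\dagger&1\end{pmatrix}.\tag{1}$$

For a sharp band this is the unrestricted Bogoliubov–de Gennes free energy.

Write $\langle\cdot\rangle$ for the momentum average, and set

$$\mathbf Q=(\pi,\pi),\quad \gamma_{s,d}=\cos k_x\pm\cos k_y,\quad X=\cos(k_x+k_y),\quad Y=\cos(k_x-k_y).$$

The three squared form factors are

$$f_s=\gamma_s^2=(1+X)(1+Y),\qquad f_d=\gamma_d^2=(1-X)(1-Y),$$
$$f_p=\sin^2k_x+\sin^2k_y=1-XY .$$

They obey $\langle f_a\rangle=1$ and $f_s+f_d+2f_p=4$. Measured from their saddle points, the two bands of Ref. [2] are

$$\epsilon_{AF}=b(X+c)(Y+c),\qquad \epsilon_{NN}=-2t\gamma_s .$$

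The first is a rewriting of the same-sublattice hopping band of Ref. [1]. We need only $b>0$ and $0<c\le1$. The fitted values are $b\simeq0.087$ eV, $c\simeq0.95$, $t=0.1$ eV and $V=0.075$ eV. Optimal doping means $\mu=0$.

For $\rho=(\rho_s,\rho_d,\rho_p)$ with nonnegative entries, define $u=\sum_a\rho_af_a$ and

$$F(\rho)=\frac{\rho_s+\rho_d+\rho_p}{V}-T\sum_n\big\langle\ln(1+|G_n|^2u)\big\rangle .\tag{2}$$

A nonzero combination of the $f_a$ is a polynomial of degree at most two in $\cos k_x,\cos k_y$, so it vanishes at no more than $4L$ momenta. Hence $F$ is strictly convex. It also grows at infinity, because $|G_n|\le1/|\omega_n|$ and $T\sum_n\ln(1+u/\omega_n^2)\le\sqrt u$.

Thus $F$ has a unique minimizer, which depends continuously on the parameters. From now on $\rho$ denotes this minimizer unless stated otherwise. It is characterized by

$$\lambda_a\equiv V\langle f_aw\rangle\le1,\quad\text{with equality if }\rho_a>0,\qquad w=T\sum_n\frac{|G_n|^2}{1+|G_n|^2u}.\tag{3}$$

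For a sharp band, $w=g(E)\equiv\tanh(E/2T)/2E$ with $E^2=(\epsilon-\mu)^2+u$.

Put $\kappa=2\sqrt{\rho_s\rho_d}$, and call $\rho$ *regular* if $\rho_p=0$ or $\rho_p\ge\kappa$. In particular, $\rho$ is regular whenever one of its entries vanishes.

**Result 1.** *For any $A$, $V$ and $T$ as above:*

*(a) $\mathcal F[\Delta]\ge F(\rho)$ for every pair field.*

*(b) If $\rho$ is regular, equality holds for a uniform field $\Delta(\mathbf k)=(\psi+i\mathbf d\cdot\boldsymbol\sigma)i\sigma_2$. For $\rho_p\ge\kappa$ one may take*

$$\psi=\sqrt{\rho_s}\,\gamma_s+\sqrt{\rho_d}\,\gamma_d,\qquad \mathbf d=\big(\sqrt{\rho_p+\kappa}\,\sin k_x,\ \sqrt{\rho_p-\kappa}\,\sin k_y,\ 0\big).\tag{4}$$

*For $\rho_p=0$ one may take $\psi=\sqrt{\rho_d}\,\gamma_d+i\sqrt{\rho_s}\,\gamma_s$ and $\mathbf d=0$.*

*(c) If $G_n(\mathbf k+\mathbf Q)=G_n(\mathbf k)$, as for $\epsilon_{AF}$, equality is attained whether or not $\rho$ is regular.*

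*(d) Suppose $\rho$ is regular and, for each $\mathbf q\ne0$, more than $2L$ momenta have $G_n(\mathbf k+\mathbf q)\ne G_n(\mathbf k)$ for some $n$. Then every global minimum is uniform. The band $\epsilon_{NN}$ has this property.*

To prove (a), we square the Nambu matrix. Related uses of squaring and convexity, and of convex relaxation, appear in Ref. [10]. We have

$$M_nM_n^\dagger=\begin{pmatrix}1+G_n\Delta\Delta^\dagger G_n^\dagger&[\Delta,G_n]\\ [\Delta,G_n]^\dagger&1+G_n^\dagger\Delta^\dagger\Delta G_n\end{pmatrix}.$$

The diagonal blocks are transposes of each other, since $\Delta^T=-\Delta$ and $G_n^T=G_n$ in the site basis.

The Hadamard–Fischer inequality [11] says that the determinant of a positive semidefinite matrix is at most the product of the determinants of its diagonal blocks. When those blocks are positive definite, equality holds exactly when the other blocks vanish. Apply it first to the two blocks above, and then in the momentum–spin basis:

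$$|\det M_n|\le\det(1+G_n\Delta\Delta^\dagger G_n^\dagger)\le\prod_{\mathbf k\sigma}\big(1+|G_n(\mathbf k)|^2R_\sigma(\mathbf k)\big).\tag{5}$$

Here $R_\sigma$ is the diagonal of $\Delta\Delta^\dagger$. With $\boldsymbol\delta$ running over NN vectors,

$$R_\sigma(\mathbf k)=\frac1{L^2}\sum_{j\sigma'}\Big|\sum_{\boldsymbol\delta}e^{-i\mathbf k\cdot\boldsymbol\delta}\Delta_{j+\boldsymbol\delta\,\sigma,\,j\sigma'}\Big|^2 .$$

However inhomogeneous $\Delta$ may be, each inner sum has the form $a_1\gamma_s+a_2\gamma_d+a_3\sin k_x+a_4\sin k_y$. The point-group average of its squared modulus is

$$|a_1|^2f_s+|a_2|^2f_d+\tfrac12(|a_3|^2+|a_4|^2)f_p .$$

Averaging $R_\sigma$ over spin and the point group therefore gives $\sum_a\rho'_af_a$ with $\rho'_a\ge0$, and $\mathrm{Tr}\,\Delta\Delta^\dagger=2L^2\sum_a\rho'_a$. Since $|G_n|$ is invariant and the logarithm is concave, this averaging can only increase the right side of (5). Hence

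$$\mathcal F[\Delta]\ge F(\rho')\ge F(\rho).$$

Equality requires

$$\rho'=\rho,\qquad[\Delta,G_n]=0,\qquad G_n(\Delta\Delta^\dagger-u)G_n^\dagger=0 .\tag{6}$$

Conversely, equality holds if $\Delta$ commutes with every $G_n$ and $\Delta\Delta^\dagger=u$.

For (b), uniform fields commute with $G_n$, and real $\psi,\mathbf d$ give $\Delta\Delta^\dagger=\psi^2+\mathbf d^2$. For the field (4) this equals $u$, because $\gamma_s\gamma_d=\sin^2k_y-\sin^2k_x$. The case $\rho_p=0$ is immediate.

For (c), let $P$ project on one sublattice. It commutes with $G_n$ and with $u$. Take

$$\Delta=PD-D^TP,\qquad D=\sqrt{\rho_d}\,\gamma_d+i\sqrt{\rho_p}\,(\sigma_1\sin k_x+\sigma_2\sin k_y)+i\sqrt{\rho_s}\,\gamma_s\sigma_3 .\tag{7}$$

This is an antisymmetric NN field commuting with $G_n$. From $DD^\dagger=D^\dagger D=u$ and $PD=D(1-P)$ we get $\Delta\Delta^\dagger=Pu+(1-P)u=u$.

For (d), each matrix element of $\Delta$ between $\mathbf k$ and $\mathbf k+\mathbf q$ is a combination of $e^{\pm ik_x}$ and $e^{\pm ik_y}$. A nonzero combination has at most $2L$ zeros. The commutator condition in (6) therefore removes every component with $\mathbf q\ne0$. Finally, $\epsilon_{NN}(\mathbf k+\mathbf q)-\epsilon_{NN}(\mathbf k)$ is itself a nonzero combination of this kind, so it is nonzero at $L^2-2L>2L$ momenta or more. This completes the proof.

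The regularity condition in (b) is sharp. Suppose all momenta carry weight, $\rho_p>0$, and a uniform field with complex $\psi,\mathbf d$ satisfies (6). The odd part of $\Delta\Delta^\dagger=u$ reads $\mathrm{Im}(\psi^*\mathbf d)=0$. The four products $\cos k_i\sin k_j$ are linearly independent and $\mathbf d\not\equiv0$, so the two coefficients of $\psi$ have the same phase modulo $\pi$. Then

$$|\mathbf d|^2=u-|\psi|^2=(\rho_p\pm\kappa)\sin^2k_x+(\rho_p\mp\kappa)\sin^2k_y,$$

which forces $\rho_p\ge\kappa$.

Irregular minimizers do occur. Take $\epsilon_{AF}$ with $\mu>0$, $Vg(\mu)>1$ and small $b$. At $b=0$, Eq. (3) is solved by a constant $u=C>0$, that is, by $\rho=(1,1,2)C/4$. The implicit function theorem gives $u=C+2\mu\epsilon_{AF}+O(b^2)$, since this choice keeps $E$ fixed to first order. The coefficient of $XY$ in $u$ is $\rho_s+\rho_d-\rho_p$, so

$$\kappa-\rho_p=(\rho_s+\rho_d-\rho_p)-(\sqrt{\rho_s}-\sqrt{\rho_d})^2=2\mu b+O(b^2)>0 .$$

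In this case the modulated field (7) is a global minimum and no uniform field is.

Result 1 has several consequences wherever the bound is attained. The weights $\rho_a$ never jump, so changes of pairing symmetry are continuous. The gap modulus has the full symmetry of the square, so a state such as $d+ip_x$ is not a global minimum once the spin direction of the triplet is left free. The triplet in (4) is instead of the Balian–Werthamer type [9].

Some conclusions extend to other interactions. Weakening or removing the triplet attraction only raises the free energy of fields with a triplet part. Singlet minima therefore remain minima, and singlet pair density waves [6] can lie below all uniform states only where $\rho_p>0$. For a sharp band, an on-site repulsion adds $U\sum_i|\langle c_{i\downarrow}c_{i\uparrow}\rangle|^2\ge0$ to the variational BCS energy. This term vanishes for (4) when $\rho_s=0$, so those states remain global minima for every $U\ge0$.

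We now turn to question (ii), and let $L\to\infty$. For the spectra used below, $F$ and its derivatives converge locally uniformly. Hence $\rho$ converges, and strict inequalities carry over to large finite $L$.

To follow the evolution from one band to the other, set $\mu=0$, $\epsilon_1=\epsilon_{AF}$ and $\epsilon_2=\epsilon_{NN}$. Consider propagators that for $\omega_n>0$ have the form

$$G_n=\sum_{j=1,2}\frac{Z_j}{i\Omega_j-\epsilon_j}-iB,\qquad \Omega_j=\omega_n+\Gamma_j .\tag{8}$$

The dampings $\Gamma_j\ge0$ and the incoherent background $B\ge0$ may depend on $n$, but not on $\mathbf k$. Each weight $Z_j\ge0$ is a nonincreasing function of $|\epsilon_j|$, and at least one is positive near $\epsilon_j=0$. This family contains both bands of Ref. [2], its truncated weights, and two-band interpolations of the kind suggested there.

**Result 2.** *For every $V$ with $T_c>0$, the superconducting state that appears at $T_c$ is pure $d_{x^2-y^2}$, meaning $\rho_s=\rho_p=0$, in the following cases: (a) every propagator (8); (b) the band $\epsilon_{NN}$ with $|\mu|\le8e^{-3}t\simeq0.398\,t$.*

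It suffices to show that $\lambda_d>\lambda_s,\lambda_p$ at $u=0$. Then $\lambda_s,\lambda_p<1$ near $T_c$ by continuity, and (3) gives $\rho_s=\rho_p=0$.

Under the momentum average, $X$ and $Y$ are independent and symmetrically distributed. The average $\bar w$ of $w$ over $\mathbf k$ and $\mathbf k+\mathbf Q$ is a symmetric function of $X$ and $Y$. Let $m(Y)$ be the mean of $X\bar w$ at fixed $Y$. Then

$$\lambda_d-\lambda_s=-4V\langle m\rangle,\qquad\lambda_d-\lambda_p=-2V\langle(1-Y)m\rangle .\tag{9}$$

Under $\mathbf k\to\mathbf k+\mathbf Q$, $\epsilon_1$ is even and $\epsilon_2$ is odd. With $I_j=Z_j\Omega_j/(\Omega_j^2+\epsilon_j^2)$, the average of $|G_n|^2$ over the two momenta is therefore

$$\sum_j\frac{Z_j^2}{\Omega_j^2+\epsilon_j^2}+2I_1I_2+2B(I_1+I_2)+B^2 .$$

Every term is nonincreasing in $|\epsilon_1|$ and $|\epsilon_2|$. For $X>0$, the reflection $X\to-X$ lowers both $|\epsilon_1|=b|X+c||Y+c|$ and $|\epsilon_2|=2t\sqrt{(1+X)(1+Y)}$. So $\bar w(-X,Y)\ge\bar w(X,Y)$, strictly on a set of positive measure. Both differences in (9) are positive, which proves (a).

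For (b) we use the densities $N_a(\epsilon)=\langle f_a\,\delta(\epsilon-\epsilon_{NN})\rangle$, which are even in $\epsilon$. The variables $\alpha=\sqrt{(1+X)/2}$ and $\beta=\sqrt{(1+Y)/2}$ are independent, each with density $2/(\pi\sqrt{1-x^2})$ on $0<x<1$, and $|\epsilon_{NN}|=4t\alpha\beta$. Put $\eta=|\epsilon|/4t$ and $\Lambda=16e^{-2}t$. Then

$$N_p=\frac2{\pi^2t}\int_\eta^1\frac{\alpha\sqrt{1-\eta^2/\alpha^2}}{\sqrt{1-\alpha^2}}\,d\alpha\le\frac2{\pi^2t},\tag{10}$$

$$N_d=\frac2{\pi^2t}\int_\eta^1\sqrt{1-\alpha^2}\sqrt{1-\eta^2/\alpha^2}\,\frac{d\alpha}\alpha\ge\frac2{\pi^2t}\ln\frac\Lambda{|\epsilon|}.\tag{11}$$

The last step uses $xx'\ge1-(1-x)-(1-x')$ on $[0,1]^2$ and $\int_0^1(1-\sqrt{1-\alpha^2})\,d\alpha/\alpha=1-\ln2$.

Thus $N_d>N_p$ for $|\epsilon|<\Lambda/e$. In that range $f_s<0.16$, so $f_s+f_d+2f_p=4$ also gives $N_d>N_s$. Moreover, the reflection argument applied to the indicator of $|\epsilon_{NN}|\le r$ gives $\int_0^r(N_d-N_a)\,d\epsilon\ge0$ for every $r>0$ and $a=s,p$.

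The function $g(\epsilon-\mu)$ is a positive superposition of indicators of intervals centered at $\mu$. An interval containing $0$ contributes nonnegatively to $\lambda_d-\lambda_a$. Any other interval lies within $|\epsilon|<2|\mu|\le\Lambda/e$ and contributes positively. This proves (b), the case $\mu=0$ being part of (a).

The $d$-wave gap has nodes, so a second channel could still condense at a lower temperature. The next result controls this for the tight-binding band, the case that Ref. [2] regards as least favorable.

**Result 3.** *Take $\epsilon_{NN}$ at $\mu=0$.*

*(a) $T_c\ge T_0\equiv\Lambda e^{-\pi\sqrt{t/V}}$ for every $V$. If $V\le t$, the uniform $d_{x^2-y^2}$ state is the only global minimum, up to its phase, at every $T<T_c$.*

*(b) For every $V$ and $T$, $\rho$ is regular. The $s$ and $d$ components coexist exactly when $V\tanh(2t/T)>8t$. The minimum (4) is then nematic and its q.p. energy $E$ is independent of momentum.*

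For (a), minimize $F$ along the axis $\rho_s=\rho_p=0$, so that $\lambda_d\le1$. Put $\theta^2=\rho_d+T^2$. From $u\le4\rho_d$ and $\tanh x\ge x/\sqrt{1+x^2}$ we get $w\ge1/(2\sqrt{\epsilon^2+4\theta^2})$. If $\theta<\Lambda$, Eq. (11) and an integration by parts give

$$1\ge\frac{2V}{\pi^2t}\int_0^\Lambda\operatorname{arsinh}\Big(\frac\epsilon{2\theta}\Big)\frac{d\epsilon}\epsilon\ge\frac V{\pi^2t}\ln^2\frac\Lambda\theta .$$

So $\rho_d+T^2\ge T_0^2$ in all cases, and hence $T_c\ge T_0$. The square root in the exponent is the familiar van Hove enhancement [12].

It remains to check the other two conditions in (3) for $V\le t$. First, $w\le1/(2|\epsilon|)$ gives $\lambda_s\le(V/4t)\langle|\gamma_s|\rangle<1$.

If $T\ge T_0/2$, then $w\le1/[2\max(|\epsilon|,T_0)]$, and (10) gives

$$\lambda_p\le\frac{2V}{\pi^2t}\Big(1+\ln\frac{4t}{T_0}\Big).$$

If $T<T_0/2$, then $\rho_d\ge3T_0^2/4$. With $\zeta=\sqrt3\,T_0/4t<1$, this implies

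$$E^2\ge16t^2(1-\beta^2)\,[\alpha^2\beta^2+\zeta^2(1-\alpha^2)].$$

By symmetry $\lambda_p=4V\langle\alpha^2(1-\beta^2)w\rangle$. Use $w\le1/(2E)$, integrate over $\beta$, and substitute $v=\sqrt{1-\alpha^2}$:

$$\lambda_p\le\frac{2V}{\pi^2t}\int_0^1\operatorname{arsinh}\frac{\sqrt{1-v^2}}{\zeta v}\,dv\le\frac{2V}{\pi^2t}\int_0^1\ln\frac{1+\sqrt{1-v^2}}{\zeta v}\,dv=\frac{2V}{\pi^2t}\Big(\frac\pi2+\ln\frac1\zeta\Big).$$

In both temperature ranges,

$$\lambda_p\le\frac{2V}{\pi^2t}\big(1.65+\pi\sqrt{t/V}\big)<0.98 .$$

Thus (3) holds, and Result 1(d) with (6) gives uniqueness.

For (b), note that $E^2=u+4t^2f_s$. If $\rho_s\rho_d>0$, then $(\rho_s+4t^2,\rho_d,\rho_p)$ solves (3) for the band $\epsilon\equiv0$. By uniqueness, a nonzero solution of that problem must be $(1,1,2)E_0^2/4$, where $Vg(E_0)=1$. Hence

$$\rho=\big(E_0^2/4-4t^2,\ E_0^2/4,\ E_0^2/2\big),\qquad E\equiv E_0 .$$

This requires $E_0>4t$, which is the stated condition. Conversely, under that condition this $\rho$ solves (3). It is regular because $\rho_p=2\rho_d>\kappa$. The singlet amplitudes on $x$ and $y$ bonds are proportional to $\sqrt{\rho_s}\pm\sqrt{\rho_d}$ and differ in magnitude, so the state is nematic. This proves (b).

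The bound on $T_c$ extends to (8) with constant weights and no damping, because the cross terms in the averaged $|G_n|^2$ are nonnegative. For the AF term, use $g(\epsilon)\ge1/(2|\epsilon|+4T)$ and Jensen's inequality. Since $|X+c|\le1+cX$, we have $\langle f_d|\epsilon_{AF}|\rangle\le b(1-c/2)^2$. Therefore

$$T_c\ge\max\Big\{\tfrac14Z_1^2V-\tfrac12b(1-c/2)^2,\ \ \Lambda\exp\big(-\pi\sqrt{t/V}/Z_2\big)\Big\}.$$

For the fitted parameters this exceeds 75 K for the pure AF band and 66 K for the pure tight-binding band. The 30 K quoted for the latter in Ref. [2] must correspond to a smaller $V$ in the normalization of (1), which Result 3(a) also covers.

Finally we consider question (iii). We use $\epsilon_{NN}$, the band appropriate once AF correlations have become short-ranged. Coexistence of $s$ and $d$ order, or a direct transition between them, would require

$$\lambda_s=\lambda_d=1\ge\lambda_p .\tag{12}$$

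**Result 4.** *For $\epsilon_{NN}$ and any $\mu$, Eq. (12) is impossible (a) at $T_c$, for every $V$, and (b) at every temperature, if $V\le t$.*

*For $V\le t$ the global minima are therefore uniform at all $\mu$ and $T$, and (4) is one of them. At sufficiently low $T$, as $|\mu|$ grows from zero, the phases $d$, $d+ip$, $p$, $s+ip$ and $s$ occur on intervals in this order.*

For (a), we have $u=0$. By Result 2 we may assume $\mu\ne0$. In units with $2T=1$, $2\bar w=W(|\epsilon_{NN}|)$, where

$$W(\epsilon)=g(\epsilon-\mu)+g(\epsilon+\mu)=\frac{\epsilon\sinh2\epsilon-\mu\sinh2\mu}{(\epsilon^2-\mu^2)(\cosh2\epsilon+\cosh2\mu)} .$$

For $C>0$, expand the numerator minus $C$ times the denominator in powers of $\epsilon^2$. For $j\ge2$, the coefficient of $\epsilon^{2j}$ is

$$\frac{4^j}{(2j)!}\Big[j+C\mu^2-Cj\big(j-\tfrac12\big)\Big].$$

These coefficients change sign at most once, so the full sequence changes sign at most three times. By Descartes' rule for entire power series [13], the number of positive zeros, counted with multiplicity, is at most the number of sign changes. One zero is the common factor at $\epsilon=|\mu|$.

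So $W$ takes each value at most twice on $\epsilon>0$. Since it is positive and tends to zero, it increases up to some $\epsilon_*\ge0$ and decreases afterwards.

At fixed $Y$ put $\tau=4t\beta$, which increases with $Y$. An integration by parts gives

$$m=\frac1{\pi\tau^2}\int_0^\tau\epsilon\sqrt{\tau^2-\epsilon^2}\;W'(\epsilon)\,d\epsilon .$$

This is positive for $\tau\le\epsilon_*$. For $\tau>\epsilon_*$, the ratio $\max(\tau^2-\epsilon^2,0)/(\tau^2-\epsilon_*^2)$ decreases with $\tau$ where $W'>0$ and is nondecreasing where $W'<0$. Hence $\tau^2m/\sqrt{\tau^2-\epsilon_*^2}$ strictly decreases, and $m(Y)$ changes sign at most once, from positive to negative.

If $\lambda_s=\lambda_d$, then $\langle m\rangle=0$ by (9), so there is a sign change at some $Y_0$. It follows that

$$\lambda_d-\lambda_p=2V\langle(Y-Y_0)m\rangle<0,$$

which contradicts (12).

For (b), write $y=|\gamma_s|$, $z=|\gamma_d|$, $y_0=|\mu|/2t$ and $[\phi]=V\langle\phi w\rangle$. Equation (12) gives $[y^2]=[z^2]=1$ and $[1]\le1$. Also $y+z\le2$, and $V\le t$ implies

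$$Vw\le\frac1{4|y-y_0|}.\tag{13}$$

We first show that $w\sqrt{f_p}$ is nonincreasing in $z$ at fixed $\gamma_s$. There $f_p=(4-y^2-z^2)/2$ decreases with $z$, and $u$ is affine in $z^2$. If $u$ is nondecreasing, both $w$ and $\sqrt{f_p}$ are nonincreasing. If $u$ decreases, both $w\sqrt u$ and $\sqrt{f_p/u}$ are nonincreasing.

The joint density of $y$ and $z$ is proportional to $\{[(2-y)^2-z^2][(2+y)^2-z^2]\}^{-1/2}$. Set $z=(2-y)\sin\vartheta$ and $\chi=(2-y)/(2+y)$. At fixed $\gamma_s$, the $w$-weighted density of $\vartheta\in(0,\pi/2)$ is proportional to

$$\frac1{1-\chi\sin^2\vartheta}\times w\sqrt{f_p}\times\sqrt{\frac{1-\chi\sin^2\vartheta}{1-\chi^2\sin^2\vartheta}} .$$

The last two factors are nonincreasing, so dropping them can only raise the mean of $\sin^2\vartheta$. With the first factor alone, that mean is $1/(1+\sqrt{1-\chi})$. The arithmetic–geometric mean inequality gives $\sqrt{1-\chi}\ge4y/(2+3y)$. The conditional mean of $z^2$ is therefore at most

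$$\frac{(2-y)^2(2+3y)}{2+7y}\le4-\frac{38}7y+2y^2 .$$

The last inequality holds because the difference, multiplied by $2+7y$, is $y(11y^2-24y+92/7)$, and the quadratic factor has negative discriminant. Averaging and using $[y^2]=[z^2]=1$, we obtain

$$[y]\le\tfrac7{38}\big(4[1]+1\big).$$

Suppose $y_0\le28/19$. Then

$$[(y-y_0)^2]\ge1-\tfrac7{19}y_0+[1]\big(y_0^2-\tfrac{28}{19}y_0\big)\ge1-\tfrac{35}{19}y_0+y_0^2 .$$

For an upper bound use (13), the inequality $|x|\le(x^2+0.36)/1.2$, and the moments $\langle y^2\rangle=1$ and $\langle y\rangle=8/\pi^2>0.81$:

$$[(y-y_0)^2]\le\tfrac14\langle|y-y_0|\rangle\le\frac{1.36-1.62y_0+y_0^2}{4.8}.$$

Together these imply $3.8y_0^2-7.223y_0+3.44\le0$. This is impossible, since $7.223^2<52.18$ while $4(3.8)(3.44)=52.288$.

Suppose instead that $y_0>28/19$. Then $z\le10/19+|y-y_0|$. Since $[z]\le1$ and $\langle z\rangle\le1$ by the Cauchy–Schwarz inequality, (13) gives

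$$1=[z^2]\le\tfrac{10}{19}[z]+\tfrac14\langle z\rangle<1 .$$

This proves (b). Hence $\rho_s\rho_d=0$, so $\rho$ is regular and Result 1(b) and (d) apply.

To obtain the sequence of phases, consider $0\le|\mu|\le15t/4$. The density of states is bounded below on the band, so at $u=0$ the quantity $[1]=(\lambda_s+\lambda_d+2\lambda_p)/4$ diverges as $T\to0$, uniformly on this interval. At low $T$ the whole interval is therefore superconducting.

Near $\mu=0$ the phase is pure $d$, by Result 3. At $|\mu|=15t/4$ we have $f_d,f_p\le2(2-y)\le\frac14+2|y-y_0|$. Equations (3) and (13) then give $\lambda_d,\lambda_p\le3/4$, so the phase near that end is pure $s$.

Let $\mu_2$ be the infimum of the values of $|\mu|$ with $\rho_s>0$. Let $\mu_1$ be the supremum of the values below $\mu_2$ with $\rho_d>0$. Part (b) and continuity give $\mu_1<\mu_2$. On $[\mu_1,\mu_2]$ we have $\rho_s=\rho_d=0$, and hence $\rho_p>0$. By continuity $\rho_p$ stays positive slightly beyond both ends, which produces intervals of $d+ip$ and $s+ip$ order. This completes the proof.

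A $p$-wave window has been seen numerically among uniform states [4,5]. Result 4 shows that it is unavoidable for every $0<V\le t$, and that no inhomogeneous state displaces it or its neighbors. In the $d+ip$ phase, $u$ vanishes only at $\mathbf k=0$ and $\mathbf Q$, so the nodes are gapped before the $d$-wave component disappears. The argument does not exclude additional re-entrant intervals.

In summary, the unrestricted BCS problem with NN attraction reduces to the three conditions (3) for any spectral function with square symmetry, provided their solution is regular or the spectrum has AF periodicity. This covers both bands of Ref. [2], at its coupling, for all dopings and temperatures. In the remaining case, $0<\rho_p<2\sqrt{\rho_s\rho_d}$ without AF periodicity, we obtain only the lower bound. The $d_{x^2-y^2}$ transition at optimal doping holds against all competing pair fields throughout the family (8). For the tight-binding band with $V\le t$, the proposed direct crossover from $d$ to extended $s$ order does not occur, because triplet phases separate the two.

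---

[1] E. Dagotto, A. Nazarenko and A. Moreo, Phys. Rev. Lett. **74**, 310 (1995).

[2] A. Nazarenko, S. Haas, J. Riera, A. Moreo and E. Dagotto, *Influence of Hole Doping on Antiferromagnetic Real-Space Approaches for the High-Tc Cuprates*, arXiv preprint (March 1996).

[3] Z. Chen *et al.*, Science **373**, 1235 (2021).

[4] R. Micnas, J. Ranninger and S. Robaszkiewicz, Rev. Mod. Phys. **62**, 113 (1990).

[5] S. Nayak and S. Kumar, arXiv:1707.03697; J. Hutchinson and F. Marsiglio, arXiv:1902.08316; P. Senarath Yapa *et al.*, arXiv:2502.04739 and arXiv:2609.04164.

[6] F. Loder, A. P. Kampf and T. Kopp, arXiv:0907.4345; J. Wårdh and M. Granath, arXiv:1703.03781.

[7] C. Hainzl and R. Seiringer, arXiv:1511.01995.

[8] A. Deuchert, A. Geisinger, C. Hainzl and M. Loss, arXiv:1612.03303.

[9] M. Cheng, K. Sun, V. Galitski and S. Das Sarma, arXiv:0908.2805; R. Balian and N. R. Werthamer, Phys. Rev. **131**, 1553 (1963).

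[10] T. Kennedy and E. H. Lieb, Physica A **138**, 320 (1986); D. S. Rokhsar, Phys. Rev. B **42**, 2526 (1990); R. Seiringer, Commun. Math. Phys. **229**, 491 (2002).

[11] R. A. Horn and C. R. Johnson, *Matrix Analysis*, 2nd ed. (Cambridge University Press, 2013), Sec. 7.8.

[12] J. E. Hirsch and D. J. Scalapino, Phys. Rev. Lett. **56**, 2732 (1986).

[13] G. Pólya and G. Szegő, *Problems and Theorems in Analysis II* (Springer, 1976), Part V, Chap. 1.
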